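\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\BS}{C_{\rm BS}^*}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\title{Tight Worst-Case Approximation Guarantees for Base-Stock Policies in Periodic-Review Lost-Sales Inventory Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic-review lost-sales model with independent, identically distributed demand, lead time $L$, unit holding cost, and lost-sales penalty $p$. Hu~\cite{Hu} shows that the best \emph{base-stock} policy is within a factor $\sqrt2$ of optimal in the continuous-review Poisson model. Xin~\cite{Xin26} obtains a factor $7/3$ in periodic review after adding an order cap. We show that ordinary base stock has no constant guarantee in periodic review, and we determine its worst case. For every $L$ and $p$, the supremum over demand distributions of its cost ratio to the unrestricted optimum is, up to absolute constants,
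\[
 \Bigl(\log\Bigl(2+\frac{L+1}{\max\{1,p\}}\Bigr)\Bigr)^{1/4}.
\]
For $p\ge1$, the ratio is bounded by an absolute constant when demand is infinitely divisible or has a log-concave density. The \emph{dual-index} policy for dual sourcing also has no constant guarantee. The upper bounds use the intermediate mean-inventory constraints of Tong and Xu~\cite{TX}, imposed at every date of a lead-time window. These constraints bound a truncated variance of demand, which controls a last-passage representation of the base-stock cost.
\end{abstract}

\section{Introduction}

We study the \emph{periodic-review lost-sales model}. A firm orders once per period, and each order is delivered after a fixed \emph{lead time}. Demands in different periods are independent and have a common distribution. Stock left at the end of a period incurs a holding cost. Demand that finds no stock is lost at a fixed \emph{penalty} per unit. The firm minimizes its \emph{long-run average cost}. A store that restocks daily from a distant supplier is an example.

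An optimal policy depends on every outstanding order, so simpler rules are used. A \emph{base-stock} (BS) policy reorders what was sold and keeps the sum of on-hand and outstanding stock at a fixed target. A \emph{constant-order} (CO) policy orders the same quantity in each period. A \emph{capped base-stock} policy follows the BS rule up to a maximum order size. We compare the best BS policy with the \emph{unrestricted optimum}, taken over all policies that do not use future demand.

Base stock is optimal when shortages are backlogged. With lost sales it is asymptotically optimal for large penalties~\cite{HJMR}, but it performs poorly in the experiments of Zipkin~\cite{Zip}. Xin and Goldberg~\cite{XG} list the analysis of its performance as an open challenge. Two recent results sharpen the question. Hu~\cite{Hu} proves a tight factor $\sqrt2$ for base stock under continuous review and unit Poisson demand. Xin~\cite{Xin26} proves a factor $7/3$ for capped base stock under periodic review and general demand. To our knowledge, it has not been determined whether ordinary base stock has a constant guarantee in the latter model.

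\subsection{Contributions and comparison with earlier guarantees}

We show that no such constant exists, and we find the order of the worst case jointly in the lead time and the penalty. At a fixed penalty, the worst ratio grows like $(\log L)^{1/4}$. The best earlier distribution-free bound that we know is $(L+1)(1+L/p)$, which follows from the comparisons with backlogged systems in \cite{JSS,HJMR}. Theorems~\ref{thm:main}--\ref{thm:dual} give the precise statements, and Table~\ref{tab:comparison} summarizes them.

The upper bound starts from the relaxation of Tong and Xu~\cite{TX}. They average over the history preceding a lead-time window and keep the requirement that mean inventory be equal at dates inside it. A \emph{common floor}, which raises only the lowest inventory outcomes, meets each requirement with the least dispersion. They obtain numerical constants from two blocks in a Brownian limit. We use every date of the window, with the original demand distribution, and apply one convex test function at each date. The resulting inequalities add up to a bound on a truncated variance of demand in terms of the cost of an arbitrary policy.

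The second step identifies what a BS policy pays for. Write the periods in rows of length $L+1$. The mean BS inventory equals the largest demand deficit per row that a directed path can collect. A variance bound does not make this quantity bounded, because a path can collect deficits of many sizes at once. However, each size requires the path to bend at its own scale, and the total squared bending is limited. With $m$ scales, this limit gives the factor $m^{1/4}$. A demand distribution with $m$ sizes of rare shortfall attains that factor.

\begin{table}[htbp]
\centering\small
\caption{Ratios to the unrestricted optimum under periodic review. Here $\Lambda$ is the fourth-root expression in Theorem~\ref{thm:main}, and all implied constants are absolute.}
\label{tab:comparison}
\begin{tabular}{@{}P{.36\linewidth}lP{.27\linewidth}l@{}}
\toprule
Model and demand & Policy & Earlier bound & This paper\\\midrule
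Lost sales, every distribution & BS & $\le(L+1)(1+L/p)$ & $O(\Lambda)$\\
Lost sales, worst distribution & BS & No divergence known to us & $\Omega(\Lambda)$\\
Lost sales, $p\ge1$, infinitely divisible or log-concave & BS & $\le(L+1)(1+L/p)$ & $O(1)$\\
Dual sourcing, worst instance & Dual index & No divergence known to us & Unbounded\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related literature}

\paragraph{Lost-sales inventory.}
Bijvank and Vis~\cite{BV} survey the model. Janakiraman and Roundy~\cite{JR} study convexity of the BS cost in its target. Huh et al.~\cite{HJMR} and Bijvank et al.~\cite{BHJK} analyze BS policies for large penalties. Goldberg et al.~\cite{GKLSS} and Xin and Goldberg~\cite{XG} analyze CO policies for long lead times, and Xin~\cite{Xin21} combines the two rules through a cap. The dual-balancing policy of Levi, Janakiraman, and Nagarajan~\cite{LJN} has factor two. The guarantees in \cite{Hu,TX,Xin22} concern continuous review with Poisson demand. Learning algorithms often measure regret against the best BS policy~\cite{ZCS,AJ}. Our result gives the worst-case distance between that benchmark and the optimum.

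\paragraph{Dual sourcing.}
Veeraraghavan and Scheller-Wolf~\cite{VSW} analyze the dual-index policy. Sheopuri, Janakiraman, and Seshadri~\cite{SJS} relate dual sourcing to lost sales. We use their connection to transfer our example.

\paragraph{Last-passage percolation.}
Maximum-weight directed paths also describe queues in series~\cite{GW}. Martin~\cite{Mar} gives a moment condition under which their weight grows linearly. For inverse-square tails in an $M\times M$ box, Ganguly, Ginsburg, and Nam~\cite{GGN} prove a lower bound of order $M(\log M)^{3/4}/\log\log M$. Baslingker, Spivak, and Vir\'ag~\cite{BSV} show that the mean has order $M(\log M)^{3/4}$ and determine the shape function up to constants. The exponent $3/4$ appears earlier in the matching bounds of Leighton and Shor~\cite{LS}. We claim no new planar growth rate. Our paths lie on a cylinder and can revisit a cell, so we prove the required estimates directly. Our lower bound follows the multiscale strategy of \cite{GGN,LS}, and our upper bound uses a dyadic square function in the spirit of Jones~\cite{Jones}.

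\paragraph{Lower-bound methods.}
Xin and Goldberg~\cite{XG} bound the optimal cost by applying Jensen's inequality to a stationary pipeline. Tong and Xu~\cite{TX} add the intermediate mean constraints and the common floor. Lemma~\ref{lem:calibration} is the periodic-review form of their reduction. The new inventory steps are the variance bound drawn from that reduction and its comparison with the BS cost.

\paragraph{Organization.}
Section~\ref{sec:models} states the results and derives the BS cost formula. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:implications} discusses targets and constants. Appendix~\ref{app:averaging} proves the averaging reduction.

\section{Models and main results}
\label{sec:models}

Demands $D_1,D_2,\ldots$ are independent copies of a nonconstant random variable $D\ge0$ with finite mean $\mu$. Write $D(a,b]=D_{a+1}+\cdots+D_b$ and $x^+=\max\{x,0\}$. The holding cost is one, and quantities are real. An \emph{admissible policy} chooses its period-$t$ orders from $D_1,\ldots,D_{t-1}$ and independent randomization. Constants implied by $O(\cdot)$ are absolute.

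\subsection{Lost-sales model and policies}

Fix an integer lead time $L\ge0$ and a penalty $p>0$, and put $n=L+1$. In period $t$ the firm orders $q_t\ge0$, receives $q_{t-L}$, and then observes $D_t$. The remaining inventory and the lost demand are
\[
 I_t=(I_{t-1}+q_{t-L}-D_t)^+,\qquad
 \ell_t=(D_t-I_{t-1}-q_{t-L})^+.
\]
The system starts empty, so $I_0=0$ and $q_t=0$ for $t\le0$. The cost of a policy $\pi$ is
\[
 C(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E[I_t+p\ell_t],
\]
and $\OPT$ is its infimum over admissible policies. We have $0<\OPT\le p\mu$, since demand is nonconstant and never ordering is admissible.

The BS policy $\pi_S$ with target $S\ge0$ orders $q_1=S$ and $q_{t+1}=D_t-\ell_t$. Put $\BS=\inf_{S\ge0}C(\pi_S)$.

\subsection{Dual-sourcing model and policies}

In the dual-sourcing model, regular orders take $n\ge1$ periods. Express orders arrive at once and cost an extra $c$ per unit. Both deliveries precede the period's demand. Shortages are backlogged at cost $p_B$ per unit per period, and costs are again averaged over the long run.

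The \emph{dual-index} (DI) policy has parameters $S_E\in\mathbb R$ and $S\ge0$. After the regular delivery, it uses the express source to raise net inventory to at least $S_E$. It then places a regular order that raises net inventory plus outstanding orders to $S_E+S$. Each policy starts with no outstanding orders and may choose its initial net inventory; DI starts at $S_E$. Write $C_{\rm DI}^*$ and $\OPT_{\rm DS}$ for the infimum costs over DI policies and over all admissible policies.

\subsection{Approximation guarantees}

\begin{theorem}
\label{thm:main}
Let $\Lambda(L,p)=\bigl(\log(2+(L+1)/\max\{1,p\})\bigr)^{1/4}$. There are absolute constants $c_1,c_2>0$ such that, for every $L\ge0$ and $p>0$,
\[
 c_1\Lambda(L,p)\le\sup_D\frac{\BS}{\OPT}\le c_2\Lambda(L,p).
\]
The lower bound holds even when $D$ takes finitely many integer values. Every instance also satisfies $\BS\le(2+(L+1)/p)\OPT$.
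\end{theorem}

Large ratios require an irregular lower tail of demand. Define
\[
 \kappa(D)=\max_{1\le k\le n}
 \frac{\|(k\mu-D(0,k])^+\|_3}{\E[(k\mu-D(0,k])^+]},
 \qquad\text{where }\|X\|_a=(\E|X|^a)^{1/a}.
\]

\begin{theorem}
\label{thm:regular}
If $p\ge1$, then $\BS/\OPT=O(\kappa(D))$. In particular, the ratio is $O(1)$ when $p\ge1$ and $D$ is infinitely divisible or has a log-concave density.
\end{theorem}

These two classes include Poisson, compound Poisson, negative binomial, gamma, uniform, and truncated normal demand.

\begin{theorem}
\label{thm:dual}
The ratio $C_{\rm DI}^*/\OPT_{\rm DS}$ is unbounded over dual-sourcing instances, even with $c=1$ and finitely supported integer demand.
\end{theorem}

\subsection{Policy costs and chains}

A \emph{chain} is a possibly empty sequence of periods $t_1<\cdots<t_k$ with $t_{i+1}-t_i\equiv1\pmod n$. For $n=3$, the periods $1,2,6,7,11$ form a chain. The omitted periods form the blocks $\{3,4,5\}$ and $\{8,9,10\}$, and $\pi_S$ sells at most $S$ in each block. For $s\in\mathbb R$, define
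\[
 G_T(s)=\max_{\text{chains in }[1,T]}\ \sum_i(s-D_{t_i}),
 \qquad g(s)=\lim_{T\to\infty}\frac{\E[G_T(s)]}{T}.
\]
The part of a chain in an interval is a chain. Hence $\E[G_T(s)]$ is nonnegative and subadditive in $T$, and the limit exists.

\begin{lemma}
\label{lem:chain}
Let $S=ns\ge0$. Under $\pi_S$, the long-run mean inventory is $ng(s)$ and the lost-demand rate is $\mu-s+g(s)$. Thus
\begin{equation}
 C(\pi_S)=p(\mu-s)+(n+p)g(s).
 \label{eq:cost}
\end{equation}
\end{lemma}

\begin{proof}
Renumber the periods so that the first delivery occurs in period $1$. Let $Y_t$ be cumulative sales, with $Y_t=0$ for $t\le0$. A unit sold in period $t$ is replaced in period $t+n$. For $t\ge1$, therefore,
\begin{equation}
 Y_t=\min\{Y_{t-1}+D_t,\;Y_{t-n}+S\},\qquad I_t=S+Y_{t-n}-Y_t.
 \label{eq:sales}
\end{equation}
Then $U_t=st-Y_t$ satisfies $U_t=\max\{U_{t-1}+s-D_t,\,U_{t-n}\}$.

Expanding this recursion writes $U_T$ as a maximum over backward routes from $T$. A route takes steps of length $1$ or $n$ until it reaches $(-n,0]$. A step of the first kind out of period $t$ collects $s-D_t$. The final position $u$ contributes $su\in[-S,0]$. The collecting periods form a chain, so $U_T\le G_T(s)$.

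Conversely, a chain ending at $t$ is collected by a route from $t$, so its weight is at most $U_t+S$. For $0\le t\le T$ we have $U_T\ge U_t-S$. Indeed, $U$ does not decrease along forward steps of length $n$, and sales over fewer than $n$ periods total at most $S$. Hence $G_T(s)-2S\le U_T\le G_T(s)$.

Cumulative lost demand equals $D(0,T]-sT+U_T$. By \eqref{eq:sales},
\[
 \sum_{t=1}^TI_t=nU_T+\sum_{T-n<t\le T}(Y_T-Y_t),
\]
and the last sum lies in $[0,nS]$. Take expectations and divide by $T$.
\end{proof}

\section{The base-stock approximation}
\label{sec:upper}

We first derive constraints that the cost of any policy places on the demand distribution. We then bound the weight of directed paths and apply that bound to chains.

\subsection{Mean calibration at every date}

All deliveries in a window of $n$ periods are ordered before any demand in the window is seen. Averaging over the start of the window replaces them by a constant and equalizes mean inventory across dates. Appendix~\ref{app:averaging} proves the following form of this reduction.

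\begin{lemma}
\label{lem:calibration}
Let $\pi$ be admissible with finite cost. There are $H\ge0$ and $d\in[0,\mu]$ with $H+pd\le C(\pi)$, and constants $b_1,\ldots,b_n\ge0$, with the following property. For $r=\mu-d$, the process
\[
 X_0=H,\qquad X_k=\max\{b_k,\;X_{k-1}+r-D_k\},\qquad 1\le k\le n,
\]
has $\E[X_k]=H$ at every date.
\end{lemma}

The cumulative correction $A_k=X_k-H-kr+D(0,k]$ starts at zero, is nondecreasing, and has mean $kd$. Since $X_k\ge0$, we obtain
\begin{align}
 \E\Bigl[\max_{0\le k\le n}(D(0,k]-kr-H)^+\Bigr]&\le\E[A_n]=nd,
 \label{eq:short}\\
 \E\bigl[(H+kr-D(0,k])^+\bigr]&\le\E[X_k]=H,\qquad1\le k\le n.
 \label{eq:excess}
\end{align}
The first inequality already handles large penalties.

\begin{lemma}
\label{lem:high}
$\BS\le(2+n/p)\OPT$.
\end{lemma}

\begin{proof}
Take $H,d,r$ from Lemma~\ref{lem:calibration} and put $S=nr+2H$. By \eqref{eq:sales}, cumulative lost demand $J_t$ is nondecreasing and satisfies
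$J_t=\max\{J_{t-1},\,J_{t-n}+D(t-n,t]-S\}$ for $t\ge n$. For $j\ge1$, it follows that
\[
 J_{(j+1)n}-J_{jn}\le\max_{1\le k\le n}\bigl(D(jn-n+k,\,jn+k]-S\bigr)^+.
\]
Split each window at $jn$, and split $S$ as $((n-k)r+H)+(kr+H)$. Apply \eqref{eq:short} to both parts, reversing time in the first. The right side has mean at most $2nd$, so the lost-demand rate is at most $2d$. Lemma~\ref{lem:chain} now gives $g(S/n)\le d+2H/n$. Therefore
\[
 C(\pi_S)\le2H+(n+2p)d\le(2+n/p)C(\pi).\qedhere
\]
\end{proof}

For smaller penalties we use all the mean constraints together. Each period's demand raises the expectation of a convex test function. The constraint at the preceding date keeps the state where that function is curved and also limits the effect of the negative drift.

\begin{lemma}
\label{lem:variance}
Suppose that $p\le n$ and $H+pd\le1$ in Lemma~\ref{lem:calibration}. There are functions $W$ and $V\ge0$ of $D$ such that $r-D\le W+V$ and
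\[
 \E[W]\le0,\qquad\E[W^+]\le1,\qquad\E[W^2]\le40/p,\qquad\E[V]\le40/n.
\]
\end{lemma}

\begin{proof}
Put $\Delta=r-D$, $\Delta'=\max\{\Delta,-H\}$, and $B=n/p\ge1\ge H$. Let
$\psi=\E[\min\{\Delta'^2,B|\Delta'|\}]$. Define a convex nondecreasing function $F$ by $F(-H)=0$ and $F'(x)=\min\{(x+H)^+,4B\}$. If $0\le x\le2H$, then $F''=1$ on $(x-H,x+B)$. Consequently, for every $x\ge0$,
\[
 F(x+\Delta)\ge F(x)+F'(x)\Delta
 +\tfrac12\min\{\Delta'^2,B|\Delta'|\}\,\mathbf1_{\{x\le2H\}}.
\]
Apply this at $x=X_{k-1}$, which is independent of $D_k$. The constraint $\E[X_{k-1}]=H$ gives $\Prb(X_{k-1}\le2H)\ge1/2$ and $\E[F'(X_{k-1})]\le2H$. Since $\E[\Delta]=-d$ and $X_k\ge X_{k-1}+r-D_k$,
\[
 \E[F(X_k)]-\E[F(X_{k-1})]\ge-2Hd+\psi/4.
\]
Sum over $1\le k\le n$ and use $F\ge0$ and $\E[F(X_n)]\le4B\,\E[X_n+H]=8BH$. This yields
\[
 \psi\le8Hd+32BH/n\le40/p.
\]
Take $W=\min\{\Delta',B\}$ and $V=(\Delta'-B)^+$. Both $W^2$ and $BV$ are at most $\min\{\Delta'^2,B|\Delta'|\}$, which proves the last two bounds. Inequality \eqref{eq:excess} with $k=1$ gives $\E[\Delta']\le0$ and $\E[\Delta^+]\le H$, which proves the first two.
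\end{proof}

\subsection{Tubes around directed paths}

A \emph{path} $\gamma$ starts at the origin of $\mathbb Z_{\ge0}^2$ and takes $|\gamma|$ unit steps up or to the right. At each dyadic scale, we enclose it in a \emph{tube} from a small family. The relative widths of these tubes are square-summable over scales.

\begin{lemma}
\label{lem:tubes}
Let $M=2^\nu$. For $0\le k\le\nu$ and $a=2^k$, there is a family $\mathcal T_k$ of at most $14a^22^{9M/a}$ subsets of $\mathbb Z_{\ge0}^2$ with the following property. Every path with $M$ steps has numbers $\beta_0,\ldots,\beta_\nu\ge0$ such that $\sum_k\beta_k^2\le36$ and, for each $k$, the path lies in a member of $\mathcal T_k$ with at most $18M(a\beta_k+1)$ points.
\end{lemma}

\begin{proof}
Describe a lattice point $(x,y)$ by $u=x+y$ and $x$. The path becomes the graph $x=f(u)$ of a piecewise-linear function on $[0,M]$ with slopes in $\{0,1\}$. Let $f_i$ interpolate $f$ linearly at the multiples of $2^i$.

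On a dyadic interval $J$ of length $2^{i+1}$, the function $f_i'-f_{i+1}'$ equals some $\delta_J$ on the left half and $-\delta_J$ on the right half. Let $e_i$ be the average of $\delta_J^2$ over these intervals. The functions $f_i'-f_{i+1}'$ are orthogonal and sum to $f'-f_\nu'$, so $\sum_ie_i\le1$. Put
\[
 \beta_k=\sum_{0\le i<\nu}2^{-|k-i|/2}\sqrt{e_i}.
\]
Young's convolution inequality gives $(\sum_k\beta_k^2)^{1/2}\le\sum_{j\in\mathbb Z}2^{-|j|/2}<6$.

Fix $k$, put $Q=M/a$, and let $\theta_j$ be the maximum of $|f-f_k|$ on $[(j-1)a,ja]$. Within this interval,
$|f_i-f_{i+1}|\le2^i(\sum_J\delta_J^2)^{1/2}$ for $i<k$, where the sum is over its $2^{k-i-1}$ dyadic subintervals of length $2^{i+1}$. Averaging over $j$ and applying Jensen's inequality gives
\begin{equation}
 \frac1Q\sum_{j=1}^Q\theta_j\le\sum_{i<k}2^i2^{(k-i)/2}\sqrt{e_i}\le a\beta_k.
 \label{eq:fine}
\end{equation}
The total variation of $f_i'-f_{i+1}'$ is at most $4\sum_J|\delta_J|\le2^{1-i}M\sqrt{e_i}$. Summing over $i\ge k$ bounds the total variation of $f_k'$ by $2Q\beta_k$. Hence
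\begin{equation}
 \sum_{j=1}^{Q-1}|f((j+1)a)-2f(ja)+f((j-1)a)|\le2Qa\beta_k.
 \label{eq:coarse}
\end{equation}

Encode the path by the integers
\[
 w=\lfloor a\beta_k\rfloor+1,\qquad y_j=\lfloor f(ja)/w\rfloor,\qquad
 h_j=\lceil\theta_j/w\rceil+1.
\]
Let $\bar y$ be the linear interpolation of the points $(ja,y_j)$. The tube of this code consists of the lattice points satisfying $u\in[(j-1)a,ja]$ and $|x-w\bar y(u)|\le h_jw$ for some $j$. It contains the path because $|f_k-w\bar y|\le w$. By \eqref{eq:fine}, $\sum_jh_j\le3Q$. The tube therefore has at most $\sum_j(a+1)(2h_jw+1)\le18Mw$ points.

It remains to count codes. There are at most $7a$ choices of $w$ and $2a$ choices of $y_1$, while $y_0=0$. By \eqref{eq:coarse}, the absolute second differences of $(y_j)$ sum to at most $4Q$. They can be chosen in at most $2^Q\binom{5Q}{Q}\le2^{6Q}$ ways. There are at most $\binom{3Q}{Q}\le2^{3Q}$ choices of $(h_j)$.
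\end{proof}

We next assign weights to \emph{cells}. Several lattice points may represent the same cell, and a path counts each cell once.

\begin{lemma}
\label{lem:paths}
Let $\varphi$ map $\mathbb Z_{\ge0}^2$ to a set of cells. Let the cell weights $\omega_z\ge0$ be independent and stochastically dominated by a variable $\omega\ge0$ with $\|\omega\|_2<\infty$. For every integer $m\ge1$, there are $\zeta\ge0$ and $K\ge0$ such that
\[
 \E[(\omega-\zeta)^+]\le2^{-m}\|\omega\|_2,\qquad
 K=O\bigl(\min\{m^{1/4}\|\omega\|_2,\;\|\omega\|_3\}\bigr),
\]
and
\[
 \E\Bigl[\sup_\gamma\Bigl(\sum_{z\in\varphi(\gamma)}\min\{\omega_z,\zeta\}-K|\gamma|\Bigr)\Bigr]<\infty.
\]
\end{lemma}

\begin{proof}
For $u\in(0,1]$, let $\omega^*(u)=\inf\{x\ge0:\Prb(\omega>x)\le u\}$. Put $\zeta_j=\omega^*(4^{-j})$ and $\zeta=\zeta_m$. Then $\zeta_0=0$ and $\Prb(\omega>\zeta_j)\le4^{-j}$. The first assertion follows from the Cauchy--Schwarz inequality.

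Put $\sigma_j=2^{-j}\zeta_{j+1}$ for $0\le j<m$. The function $\omega^*$ has the law of $\omega$ under Lebesgue measure, and it is at least $\zeta_{j+1}$ on $(4^{-j-2},4^{-j-1}]$. Markov's inequality also gives $\zeta_{j+1}\le4^{(j+1)/3}\|\omega\|_3$. Thus the Euclidean and $\ell^1$ norms of the vector $\sigma$ satisfy
\begin{equation}
 |\sigma|_2\le\tfrac4{\sqrt3}\|\omega\|_2,\qquad
 |\sigma|_1\le\sqrt m\,|\sigma|_2,\qquad
 |\sigma|_2\le|\sigma|_1\le8\|\omega\|_3.
 \label{eq:sigma}
\end{equation}

Call a cell \emph{$j$-marked} if $\omega_z>\zeta_j$. Fix an integer $\lambda\ge0$, put $a_*=2^{m+\lambda}$, and let $M\ge a_*$ be a power of two. We count $j$-marked cells with tubes of scale $a=2^{j+\lambda}$.

A tube with $A$ points meets at most $A$ distinct cells. The number $N_j$ of $j$-marked cells that it meets therefore satisfies $\E[e^{N_j}]\le\exp(2\cdot4^{-j}A)$. Hence
\begin{equation}
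 N_j\le2\cdot4^{-j}A+8M/a
 \label{eq:count}
\end{equation}
except with probability $e^{-8M/a}$. Since $2^9<e^7$, inequality \eqref{eq:count} holds for all $j<m$ and all tubes in $\mathcal T_{j+\lambda}$ except with probability $14ma_*^2e^{-M/a_*}$.

For $x\ge0$ we have $\min\{x,\zeta\}\le\sum_{j<m}\zeta_{j+1}\mathbf1_{\{x>\zeta_j\}}$. Outside the exceptional event, Lemma~\ref{lem:tubes} bounds the truncated weight of every $M$-step path by
\begin{align*}
 M\sum_{j<m}\sigma_j\bigl(36\cdot2^\lambda\beta_{j+\lambda}+36\cdot2^{-j}+8\cdot2^{-\lambda}\bigr)
 &\le MK_0,\\
 K_0&:=(216\cdot2^\lambda+42)|\sigma|_2+8\cdot2^{-\lambda}|\sigma|_1.
\end{align*}
The inequality is Cauchy--Schwarz. Take $K=2K_0$. A path with $|\gamma|\ge a_*$ extends to one whose length $M\le2|\gamma|$ is a power of two. Shorter paths have truncated weight at most $\zeta a_*$. The expected supremum is thus at most
\[
 \zeta a_*+\sum_M\zeta(M+1)\,14ma_*^2e^{-M/a_*}<\infty.
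\]
By \eqref{eq:sigma}, choosing $m^{1/4}\le2^\lambda<2m^{1/4}$ gives $K=O(m^{1/4}\|\omega\|_2)$. Choosing $\lambda=0$ gives $K=O(\|\omega\|_3)$. Use the better choice.
\end{proof}

\subsection{Cells and the uniform factor}

Assume $p\le n$. Place period $t$ in row $\lfloor(t-1)/n\rfloor$ and column $(t-1)\bmod n$. Put
\[
 \tau=\max\{1,\lfloor p\rfloor\},\qquad\rho=\lceil1/p\rceil,\qquad
 N=\lfloor n/\tau\rfloor,\qquad m=\lceil\log_2(2N)\rceil.
\]
Then $p\rho\le2\tau$ and $m=O(\Lambda(L,p)^4)$. Divide the columns into $N$ consecutive \emph{groups}, each of width between $\tau$ and $2\tau-1$. Divide the rows into \emph{bands} of $\rho$ consecutive rows. A cell is the intersection of a group and a band. For example, $n=10$ and $p=3$ give cells of height one and widths $3,3,4$.

Let $W_t$ be a fixed function of $D_t$. In each row of a cell, take the largest sum of $W_t$ over a possibly empty interval. The weight $\omega_z$ of the cell is the sum of these $\rho$ maxima. The weights are independent. Each is stochastically dominated by the weight $\omega$ of a widest cell.

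\begin{lemma}
\label{lem:cells}
Suppose that $p\le n$, $r'\le\mu$, and $r'-D_t\le W_t+V_t$, where $V_t\ge0$ is a fixed integrable function of $D_t$. If $\|\omega\|_2<\infty$, then
\[
 \BS\le p(\mu-r')+2n\E[V_1]
 +O\bigl(\rho^{-1}\min\{m^{1/4}\|\omega\|_2,\;\|\omega\|_3\}\bigr).
\]
\end{lemma}

\begin{proof}
Number groups and bands from zero. Let $\varphi(x,y)$ be the cell in group $x\bmod N$ and band $y$. Take $\zeta$ and $K$ from Lemma~\ref{lem:paths}, and put $s=r'-K/\tau$.

Consider a chain $t_1<\cdots<t_k$ in $[1,T]$. At each step its column advances by one modulo $n$, and its row does not decrease. Let $y_i$ be the band of $t_i$. Let $x_i$ be its group plus $N$ times the number of passages from column $n-1$ to column $0$ so far. Both sequences are nondecreasing, and changes of $x_i$ are at least $\tau$ steps apart. Some path $\gamma$ therefore visits all the points $(x_i,y_i)$, ends at the last one, and satisfies
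\[
 |\gamma|\le N+\frac k\tau+\frac T{n\rho}.
\]
The elements of a chain in one row are consecutive periods. Hence $\sum_iW_{t_i}\le\sum_{z\in\varphi(\gamma)}\omega_z$. It follows that
\begin{align*}
 \sum_i(s-D_{t_i})\le{}&\sum_{z\in\varphi(\gamma)}\min\{\omega_z,\zeta\}-K|\gamma|
 +KN+\frac{KT}{n\rho}\\
 &+\sum_z(\omega_z-\zeta)^++\sum_{t\le T}V_t,
\end{align*}
where the second sum over cells covers the at most $N(T/(n\rho)+1)$ cells that meet $[1,T]$. Maximize over chains, take expectations, and let $T\to\infty$. Since $N2^{-m}\le1$, Lemma~\ref{lem:paths} gives
\[
 g(s)\le\frac{K+\|\omega\|_2}{n\rho}+\E[V_1].
\]
If $s\ge0$, use \eqref{eq:cost} with $n+p\le2n$ and $p/\tau\le2/\rho$ to obtain
\[
 C(\pi_{ns})\le p(\mu-r')+2n\E[V_1]+\frac{4K+2\|\omega\|_2}{\rho}.
\]
If $s<0$, then $C(\pi_0)=p\mu\le p(\mu-s)$ obeys the same bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
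Lemma~\ref{lem:high} proves the last assertion and covers $p>n$, because $\Lambda\ge(\log2)^{1/4}$. Let $p\le n$, and let $\pi$ have finite cost. Rescale demand and orders so that $C(\pi)=1$. Apply Lemma~\ref{lem:cells} with $r'=r$ and with $W,V$ from Lemma~\ref{lem:variance}. Then $p(\mu-r)\le1$ and $2n\E[V]\le80$.

If $p\ge1$, a cell has one row and fewer than $2p$ columns. Since $\E[W]\le0$, its weight is at most twice the largest absolute partial sum of the variables $W_t-\E[W]$. Doob's inequality gives
$\E[\omega^2]\le16\cdot2p\cdot40/p=1280$.
If $p<1$, then $\omega$ is a sum of $\rho$ independent copies of $W^+$, and
$\E[\omega^2]\le\rho^2+40\rho/p\le41\rho^2$.
In both cases $\|\omega\|_2\le36\rho$. Therefore
\[
 \BS\le81+O(m^{1/4})=O(\Lambda(L,p))\,C(\pi).
\]
Take the infimum over $\pi$.
\end{proof}

\subsection{Infinitely divisible and log-concave demand}

A third-moment bound on the cell weight removes the dependence on the number of scales. The mean constraint at a date equal to the cell width supplies that bound.

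\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Since $\kappa(D)\ge1$, Lemma~\ref{lem:high} covers $p>n$. Let $1\le p\le n$ and rescale so that $C(\pi)=1$. Use Lemma~\ref{lem:cells} with $r'=\mu$, $W_t=\mu-D_t$, and $V_t=0$. Here $\rho=1$, and the widest cell has width $k\le\min\{n,2p\}$.

Put $\Sigma_i=i\mu-D(0,i]$ and $Q_i=\max_{0\le u\le i}(\Sigma_i-\Sigma_u)$. The recursion $Q_i=(Q_{i-1}+W_i)^+$ shows that $Q$ is a nonnegative submartingale. The weight $\omega$ has the law of $\max_{i\le k}Q_i$. By time reversal, $Q_k$ has the law of $\max_{i\le k}\Sigma_i^+$. Two applications of Doob's inequality and then \eqref{eq:excess} give
\[
 \|\omega\|_3\le\tfrac94\|\Sigma_k^+\|_3
 \le\tfrac94\kappa(D)\,\E[\Sigma_k^+]
 \le\tfrac94\kappa(D)(H+kd)\le\tfrac92\kappa(D).
\]
This proves the first assertion. It remains to bound $\|\Sigma_k^+\|_3/\E[\Sigma_k^+]$ for every $k$ in the two classes.

If $D$ has a log-concave density, so does $\Sigma_k$. Borell's lemma~\cite{Bor} gives $\|X\|_3=O(\|X\|_1)$ for every $X$ with a log-concave density. Since $\|\Sigma_k\|_1=2\E[\Sigma_k^+]$, we have $\kappa(D)=O(1)$.

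If $D$ is infinitely divisible, then $\Sigma_k$ has the law of $\Xi_1$ for a nonconstant mean-zero L\'evy process $\Xi$ without positive jumps. Write $\bar\Xi_u=\sup_{v\le u}\Xi_v$, and let $\mathbf e$ be an independent exponential time with mean one. For such a process, $\bar\Xi_{\mathbf e}$ is exponentially distributed~\cite[Corollary~VII.2]{Ber}. Thus
\[
 e^{-1}\E[(\Xi_1^+)^3]\le\E[\bar\Xi_{\mathbf e}^3]=6(\E[\bar\Xi_{\mathbf e}])^3.
\]
Splitting time into unit intervals gives $\E[\bar\Xi_{\mathbf e}]\le\E[\lceil\mathbf e\rceil]\,\E[\bar\Xi_1]\le2\E[\bar\Xi_1]$. Let $\Xi'$ be an independent copy of $\Xi$. Jensen's inequality and L\'evy's maximal inequality for symmetric processes give
\[
 \E[\bar\Xi_1]\le\E\Bigl[\sup_{v\le1}(\Xi_v-\Xi_v')\Bigr]
 \le2\E[(\Xi_1-\Xi_1')^+]\le4\E[\Xi_1^+].
\]
Hence $\kappa(D)\le8(6e)^{1/3}<21$.
\end{proof}

\section{The matching lower bound}
\label{sec:lower}

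\subsection{A demand distribution with many scales}

Consider $m$ customers whose order sizes grow geometrically. Each occasionally skips a period, and larger customers skip less often. Fix $p>0$ and an integer $m\ge1$, and put
\[
 \eta=\frac1{4p\sqrt m},\qquad a_0=\lceil4\sqrt m\max\{1,p\}\rceil,\qquad
 a_j=4^ja_0,\qquad\epsilon_j=\frac1{\eta a_{j-1}^2}.
\]
Then $\eta a_0\ge1$ and $\epsilon_j\le1/4$. Let $\xi_{j,t}$ be independent Bernoulli variables with means $\epsilon_j$, for $1\le j\le m$. Define
\begin{equation}
 Z_t=\sum_{j=1}^ma_{j-1}\xi_{j,t},\qquad
 \bar D=\sum_{j=1}^ma_{j-1},\qquad D_t=\bar D-Z_t.
 \label{eq:demand}
\end{equation}
Summing the contributions of the customers gives
\[
 \E[Z_t]\le4/3,\qquad\operatorname{Var}(D)\le m/\eta=4pm^{3/2}.
\]
A CO policy is charged only for this variance, whereas a chain gains from every customer separately.

\begin{lemma}
\label{lem:example}
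For the demand \eqref{eq:demand}, some CO policy costs at most $3pm^{3/4}$. If $n\ge a_m$, every BS policy costs at least $p(m/16-4/3)$.
\end{lemma}

\begin{proof}
Kingman's bound~\cite{Kin} states that a random walk with drift $-\delta<0$ and increment variance $v$ has expected supremum at most $v/(2\delta)$. Ordering $\mu-\delta$ in each period therefore gives mean inventory at most $\operatorname{Var}(D)/(2\delta)$ and lost-demand rate $\delta$. With $\delta=\sqrt{\operatorname{Var}(D)/(2p)}$, the cost is at most $\sqrt{2p\operatorname{Var}(D)}\le3pm^{3/4}$. If $\delta>\mu$, ordering nothing costs less than this bound.

For the second claim, let $M$ be a multiple of $a_m$. A \emph{site} is a pair of integers $(x,y)$ with $1\le x\le M$ and $y\ge0$. It represents period $x+ny$. The \emph{level-$j$ intervals} are the intervals $(ia_j,(i+1)a_j]$ in $(0,M]$. Starting from $f_m(x)=x/p$, we construct continuous nondecreasing functions $f_m,\ldots,f_0$. Each $f_j$ will be linear on every level-$j$ interval.

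Stage $j$ constructs $f_{j-1}$, for $j=m,\ldots,1$. Call a level-$j$ interval $(u,u+a_j]$ \emph{available} if $f_j$ has slope at least $\eta$ there and the interval contains the first coordinate of no previously selected site. Its \emph{candidates} are the sites with
\[
 u+a_{j-1}<x\le u+3a_{j-1},\qquad f_j(x)\le y\le f_j(x)+\eta a_{j-1}.
\]
If some candidate has $\xi_{j,x+ny}=1$, select the lexicographically first one. Then add a trapezoid of height $y-f_j(x)$ to $f_j$ on this interval. The trapezoid rises linearly from zero on the first quarter, is constant on the middle half, and returns linearly to zero on the last quarter. Leave $f_j$ unchanged on all other intervals.

Each slope changes by at most $\eta$, so $f_{j-1}$ is nondecreasing. Its endpoint values are still $0$ and $M/p$. Every selected site lies on the new graph and remains on all later graphs. Distinct selected sites have distinct first coordinates.

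We claim that at least half of the level-$j$ intervals are available, for every demand realization. Give $(0,M]$ the uniform measure. The slope changes from different stages are orthogonal, and each has mean square at most $\eta^2/2$. Thus $f_j'-1/p$ has mean square at most $m\eta^2/2=1/(32p^2)$. Since $\eta\le1/(2p)$, Chebyshev's inequality shows that the slope is below $\eta$ on at most one eighth of the intervals. Earlier selections exclude a fraction at most $4^{-1}+4^{-2}+\cdots=1/3$. This proves the claim.

An available interval has at least $2a_{j-1}\lfloor\eta a_{j-1}\rfloor\ge1/\epsilon_j$ candidates. They represent distinct periods because $2a_{j-1}\le n$. The candidates depend only on variables $\xi_{i,t}$ with $i>j$. Conditional on these variables, a selection occurs with probability at least $1-e^{-1}>1/2$. Stage $j$ therefore selects at least $M/(4a_j)$ sites in expectation. Each has $Z_t\ge a_{j-1}=a_j/4$, so the stage contributes at least $M/16$ in expectation.

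The periods $t_x=x+n\lfloor f_0(x)\rfloor$, for $1\le x\le M$, form a chain in $[1,T]$, where $T=M+n\lfloor M/p\rfloor$. This chain contains the periods of all selected sites. Since $s-D_t=s-\mu-\E[Z_1]+Z_t$ and $Z_t\ge0$,
\[
 \E[G_T(s)]\ge M\bigl(s-\mu-4/3+m/16\bigr).
\]
As $M\to\infty$, we have $T/M\to(n+p)/p$. Hence $(n+p)g(s)\ge p(s-\mu-4/3+m/16)$. Substitution in \eqref{eq:cost} cancels $s$ and proves the bound for every target.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $m=\lfloor\log_8(n/\max\{1,p\})\rfloor$. If $m<43$, then $\Lambda(L,p)=O(1)$, and the bound follows from $\BS\ge\OPT$. Otherwise,
\[
 a_m\le5\sqrt m\,4^m\max\{1,p\}\le8^m\max\{1,p\}\le n,
 \qquad m/16-4/3\ge m/32.
\]
Lemma~\ref{lem:example} gives $\BS/\OPT\ge m^{1/4}/96$, and $\Lambda(L,p)^4=O(m)$.
\end{proof}

\subsection{The dual-index policy}

The excess of net inventory over the express target evolves as a lost-sales inventory~\cite{SJS}. To transfer the example, we must show that lowering this target does not remove the cost of the excess.

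\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Use the demand \eqref{eq:demand} with $p=1$, and take $c=1$. By the central limit theorem, we can choose $n\ge a_m$ so large that $\inf_y\E|y-D(0,n+1]|\ge m+1$. Put $p_B=n\bar D/\Prb(Z_1=0)\ge1$.

Consider a DI policy with regular orders $q_t$. Write $S_E+I_{t-1}$ for net inventory just before demand $D_t$, and $\ell_t$ for the express order in period $t+1$. The policy gives $I_0=0$, $q_1=S$, and
\[
 I_t=(I_{t-1}+q_{t+1-n}-D_t)^+,\quad
 \ell_t=(D_t-I_{t-1}-q_{t+1-n})^+,\quad q_{t+1}=D_t-\ell_t.
\]
These are the dynamics of $\pi_S$ with $L=n-1$. Let $\bar I$ and $\bar\ell$ be the long-run means in Lemma~\ref{lem:chain}. Net inventory at the end of period $t$ is $I_{t-1}+Z_t-x$, where $x=\bar D-S_E$.

Suppose first that $\bar\ell\ge1/n$. Since $\ell_t\le\bar D\mathbf1_{\{I_t=0\}}$, the time average of $\Prb(I_t=0)$ has lower limit at least $1/(n\bar D)$. On the event $I_{t-1}=Z_t=0$, the backlog is $x^+$. By independence and the choice of $p_B$, the average backlog cost is at least $x^+$. The average holding cost is at least $\bar I-x^+$. The total cost is therefore at least $\bar I+\bar\ell=C(\pi_S)\ge m/16-4/3$.

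Suppose next that $\bar\ell<1/n$. For $t>n$, the end-of-period net inventory equals
\[
 S_E+S-D(t-n-1,t]+(\ell_{t-n}+\cdots+\ell_{t-1}).
\]
Its long-run mean absolute value is at least $m+1-n\bar\ell\ge m$. Since $p_B\ge1$, the cost is at least $m$.

For comparison, place the constant regular order from Lemma~\ref{lem:example} and use the express target $\bar D$. No backlog occurs. The excess over the target and the express orders are the inventory and lost demand of the CO policy. Thus $\OPT_{\rm DS}\le3m^{3/4}+4/3$, while $C_{\rm DI}^*\ge m/16-4/3$. Let $m\to\infty$.
\end{proof}

\section{Policy parameters and implications}
\label{sec:implications}

The targets in the proofs depend on the unknown pair $(H,d)$, but they need not be computed. The function $g$ is convex, so \eqref{eq:cost} is convex in the target. A one-dimensional search finds the best BS policy, which inherits every upper bound above.

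We have not optimized the absolute constants. The constant $c_2$ produced by the proof is large, and the example forces a large ratio only at extremely long lead times. The fourth-root law identifies the worst-case order and does not estimate ratios in ordinary instances. For large penalties, Lemma~\ref{lem:high} is the useful numerical bound. With $L=4$ and $p=19$, it gives a factor below $2.27$ for every demand distribution, compared with $(L+1)(1+L/p)>6$.

The results also explain the role of the order cap. Capped base stock has a constant guarantee~\cite{Xin26}, and Theorem~\ref{thm:main} shows that the cap cannot be removed. For $p\ge1$, Theorem~\ref{thm:regular} shows that its advantage is bounded for the standard demand families. A large advantage requires rare downward deviations of demand, as in \eqref{eq:demand}.

\section{Conclusion}

The worst-case ratio of the best base-stock policy to the unrestricted optimum has order $\Lambda(L,p)$ in the periodic-review lost-sales model. Equal mean inventory at every date of a lead-time window bounds a truncated variance of demand. The chain formula converts that bound into a policy guarantee, and a demand distribution with many scales shows that the guarantee is tight up to constants. The same distribution rules out a constant guarantee for the dual-index policy.

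Three questions remain. First, determine the best constant for compound Poisson demand, and whether it equals the value $\sqrt2$ of the unit Poisson model in continuous review. Second, find the order of the worst dual-index ratio; we prove only that it is unbounded. Third, determine whether Theorem~\ref{thm:regular} extends to penalties smaller than the holding cost.

\appendix
\section{Time averaging and the common floor}
\label{app:averaging}

We adapt the reduction of Tong and Xu~\cite{TX} to periodic review. A geometric starting time replaces their uniform one and simplifies the boundary terms.

\subsection{The common floor}

Let $R\ge0$ have mean at most $H$. By continuity, some $b\in[0,H]$ gives $\E[\max\{b,R\}]=H$. The resulting variable satisfies the identity of \cite{TX},
\begin{equation}
 \E[(\max\{b,R\}-x)^+]=\max\{H-x,\;\E[(R-x)^+]\},\qquad x\in\mathbb R.
 \label{eq:floor}
\end{equation}
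Indeed, the left side is at least both terms on the right. It equals the first when $x<b$ and the second when $x\ge b$.

\subsection{Proof of Lemma~\ref{lem:calibration}}

Write $v_t=q_{t-L}$ for the delivery in period $t$. Extend the demands to independent copies at times $t\le0$, and put $I_t=v_t=0$ there. The inventory recursion then holds at all times. Finite cost makes every $I_t$ integrable, and $v_t\le I_t+D_t$.

For $0<\alpha<1$, put $I^\alpha=(1-\alpha)\sum_{t\ge1}\alpha^t\E[I_t]$, and define $v^\alpha$ and $\ell^\alpha$ in the same way. The upper limit of Abel means is at most that of Ces\`aro means, so
$\limsup_{\alpha\uparrow1}(I^\alpha+p\ell^\alpha)\le C(\pi)$.
The balance $I_t=I_{t-1}+v_t-D_t+\ell_t$ gives
\[
 v^\alpha+\ell^\alpha=\alpha\mu+(1-\alpha)I^\alpha.
\]
Choose a sequence $\alpha\uparrow1$ along which $I^\alpha\to H$ and $\ell^\alpha\to d$. Then $H+pd\le C(\pi)$ and $v^\alpha\to r=\mu-d\ge0$.

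Let $\Theta$ be independent of the system, with $\Prb(\Theta=t)=(1-\alpha)\alpha^{t+n}$ for $t\ge-n$. For $0\le k\le n$,
\[
 \E[I_{\Theta+k}]=\alpha^{n-k}I^\alpha\to H,\qquad
 \E[v_{\Theta+k}]=\alpha^{n-k}v^\alpha\to r.
\]
The demands $D_{\Theta+1},\ldots,D_{\Theta+n}$ are independent copies of $D$. They are jointly independent of $(I_\Theta,v_{\Theta+1},\ldots,v_{\Theta+n})$, because the last of these deliveries is ordered before $D_{\Theta+1}$ is observed. Define
$X_k^\alpha=\E[I_{\Theta+k}\mid D_{\Theta+1},\ldots,D_{\Theta+k}]$.
Conditional Jensen gives
\begin{equation}
 X_k^\alpha\ge\bigl(X_{k-1}^\alpha+\E[v_{\Theta+k}]-D_{\Theta+k}\bigr)^+,
 \qquad1\le k\le n,
 \label{eq:averaged}
\end{equation}
and $D_{\Theta+k}$ is independent of $X_{k-1}^\alpha$.

We construct $X_k$ by induction, with mean $H$ and with
\begin{equation}
 \E[(X_k-x)^+]\le\E[(X_k^\alpha-x)^+]+o(1)\qquad\text{uniformly in }x\in\mathbb R.
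 \label{eq:calls}
\end{equation}
This holds for $X_0=H$, since $X_0^\alpha$ is a constant tending to $H$. Suppose that it holds at $k-1$, and put $R_k=(X_{k-1}+r-D_k)^+$. For $x\ge0$, apply \eqref{eq:calls} at the independent threshold $x-r+D_k$ and then use \eqref{eq:averaged}. This gives
\[
 \E[(R_k-x)^+]\le\E[(X_k^\alpha-x)^+]+o(1)\qquad\text{uniformly in }x\ge0.
\]
Taking $x=0$ and passing to the limit shows that $\E[R_k]\le H$. Choose a floor $b_k\ge0$ for which
\[
 X_k=\max\{b_k,R_k\}=\max\{b_k,\;X_{k-1}+r-D_k\}
\]
has mean $H$. Jensen's inequality gives $H-x\le\E[(X_k^\alpha-x)^+]+o(1)$ uniformly in $x$. For $x\ge0$, both terms on the right of \eqref{eq:floor} are now bounded as required. For $x<0$, we have $\E[(X_k-x)^+]=H-x$. Thus \eqref{eq:calls} holds at $k$, which completes the induction.\qed

\begin{thebibliography}{99}\small
\bibitem{AJ} S. Agrawal and R. Jia. Learning in structured MDPs with convex cost functions: Improved regret bounds for inventory management. \emph{Operations Research} 70, 2022.
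\bibitem{BSV} J. Baslingker, D. Spivak, and B. Vir\'ag. The shape function of last passage percolation up to constants. arXiv:2611.24319, 2026.
\bibitem{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{BHJK} M. Bijvank, W. T. Huh, G. Janakiraman, and W. Kang. Robustness of order-up-to policies in lost-sales inventory systems. \emph{Operations Research} 62, 2014.
\bibitem{BV} M. Bijvank and I. F. A. Vis. Lost-sales inventory theory: A review. \emph{European Journal of Operational Research} 215, 2011.
\bibitem{Bor} C. Borell. Convex measures on locally convex spaces. \emph{Arkiv f\"or Matematik} 12, 1974.
\bibitem{GGN} S. Ganguly, V. Ginsburg, and K. Nam. Last passage percolation in hierarchical environments. arXiv:2411.08018, 2024.
\bibitem{GW} P. W. Glynn and W. Whitt. Departures from many queues in series. \emph{Annals of Applied Probability} 1, 1991.
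\bibitem{GKLSS} D. A. Goldberg, D. A. Katz-Rogozhnikov, Y. Lu, M. Sharma, and M. S. Squillante. Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. \emph{Mathematics of Operations Research} 41, 2016.
\bibitem{Hu} M. Hu. A 1.932 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576, 2026.
\bibitem{HJMR} W. T. Huh, G. Janakiraman, J. A. Muckstadt, and P. Rusmevichientong. Asymptotic optimality of order-up-to policies in lost sales inventory systems. \emph{Management Science} 55, 2009.
\bibitem{JR} G. Janakiraman and R. O. Roundy. Lost-sales problems with stochastic lead times: Convexity results for base-stock policies. \emph{Operations Research} 52, 2004.
\bibitem{JSS} G. Janakiraman, S. Seshadri, and J. G. Shanthikumar. A comparison of the optimal costs of two canonical inventory systems. \emph{Operations Research} 55, 2007.
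\bibitem{Jones} P. W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Inventiones Mathematicae} 102, 1990.
\bibitem{Kin} J. F. C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika} 49, 1962.
\bibitem{LS} T. Leighton and P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9, 1989.
\bibitem{LJN} R. Levi, G. Janakiraman, and M. Nagarajan. A 2-approximation algorithm for stochastic inventory control models with lost sales. \emph{Mathematics of Operations Research} 33, 2008.
\bibitem{Mar} J. B. Martin. Limiting shape for directed percolation models. \emph{Annals of Probability} 32, 2004.
\bibitem{SJS} A. Sheopuri, G. Janakiraman, and S. Seshadri. New policies for the stochastic inventory control problem with two supply sources. \emph{Operations Research} 58, 2010.
\bibitem{TX} W. Tong and Y. Xu. Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889, 2026.
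\bibitem{VSW} S. Veeraraghavan and A. Scheller-Wolf. Now or later: A simple policy for effective dual sourcing in capacitated systems. \emph{Operations Research} 56, 2008.
\bibitem{Xin21} L. Xin. Understanding the performance of capped base-stock policies in lost-sales inventory models. \emph{Operations Research} 69, 2021.
\bibitem{Xin22} L. Xin. 1.79-approximation algorithms for continuous review single-sourcing lost-sales and dual-sourcing inventory models. \emph{Operations Research} 70, 2022.
\bibitem{Xin26} L. Xin. Preprint on a $7/3$ guarantee for capped base-stock policies, 2026; as reported in \cite{Hu,TX}.
\bibitem{XG} L. Xin and D. A. Goldberg. Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. \emph{Operations Research} 64, 2016. arXiv:1409.1499.
\bibitem{ZCS} H. Zhang, X. Chao, and C. Shi. Closing the gap: A learning algorithm for lost-sales inventory systems with lead times. \emph{Management Science} 66, 2020.
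\bibitem{Zip} P. Zipkin. Old and new methods for lost-sales inventory systems. \emph{Operations Research} 56, 2008.
\end{thebibliography}

\end{document}
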